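\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\area}{area}

\begin{document}
\title{Optimal bounds for odd cycle transversals of cubic plane graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a connected cubic plane graph on $n$ vertices, other than a fullerene graph, has an odd cycle transversal with at most $\sqrt{8(q+2)n/7}$ edges, where $q$ is the total amount by which the face sizes exceed $6$. The constant is optimal for every even $q$. For graphs with faces of size $3$ to $6$, we find the optimal constant for each of the $19$ possible numbers of pentagons and triangles. These results remove the restriction on face size from a theorem of Nicodemos and Stehl\'ik, and lower their constant $12/5$ to $16/7$ outside the fullerenes. They also show that their finer bound, in terms of pentagons and triangles, fails in twelve of the $19$ cases.
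\end{abstract}

\maketitle

\section{Introduction}

The least number of edges whose removal makes a graph $G$ bipartite, that is, the minimum size of an \emph{odd cycle transversal}, is written $\tau_{\odd}(G)$. In a cubic plane graph it can be linear in the number $n$ of vertices, but it is much smaller when nearly all faces are hexagons.

For \emph{fullerene graphs}, whose faces all have size $5$ or $6$, Do\v sli\'c and Vuki\v cevi\'c~\cite{DV} conjectured that $\tau_{\odd}\le\sqrt{12n/5}$. Dvo\v r\'ak, Lidick\'y and \v Skrekovski~\cite{DLS} obtained $O(\sqrt n)$, and Faria, Klein and Stehl\'ik~\cite{FKS} proved the conjecture and described the case of equality. Nicodemos and Stehl\'ik~\cite{NS} extended the bound to all $3$-connected cubic plane graphs with no face larger than $6$. They also stated the finer inequality
\begin{equation}\label{eq:NS}
\tau_{\odd}(G)\le\sqrt{(p+3t)n/5},
\end{equation}
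where $p$ counts the pentagonal and $t$ the triangular faces. For unrestricted face sizes, the earlier bounds known to us are linear in $n$; see for example~\cite{CW}.

Our main result allows faces of any size, and needs no assumption of $3$-connectivity. Put $q(G)=\sum_f\max\{d(f)-6,0\}$, where $f$ ranges over the faces and $d(f)$ is the size of $f$.

\begin{theorem}\label{thm:main}
If $G$ is a connected cubic plane graph on $n$ vertices which is not a fullerene graph, and $q=q(G)$, then
\[
\tau_{\odd}(G)\le\sqrt{8(q+2)n/7}.
\]
For every even $q\ge0$ the constant $8(q+2)/7$ is best possible, even for simple $3$-connected graphs.
\end{theorem}

In the class studied in~\cite{NS}, Euler's formula leaves $19$ possibilities for the pair $(p,t)$. We settle all of them.

\begin{theorem}\label{thm:small}
Let $G$ be a connected cubic plane graph on $n$ vertices with faces of size $3$ to $6$, of which $p$ are pentagons and $t$ are triangles. Then $\tau_{\odd}(G)\le\sqrt{c\,n}$, where
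\[
\begin{array}{c|cccccc}
\text{case}&p+t=0&t=4&t=3&p+t=2&p=12&\text{otherwise}\\\hline
c&0&4/3&9/5&2&12/5&16/7
\end{array}
\]
For each of the $19$ pairs $(p,t)$ the constant is best possible, even for simple $3$-connected graphs.
\end{theorem}

The value $12/5$ is that of~\cite{FKS}, and $4/3$ is announced in the last section of~\cite{NS}. Theorem~\ref{thm:small} agrees with~\eqref{eq:NS} for two pairs $(p,t)$ and improves it for five. For the other twelve, in all of which there is a face of size $4$, it shows that~\eqref{eq:NS} is false.

Here is an explicit counterexample. Divide an equilateral triangle of side $9$ into unit triangles and delete the top two rows. Identify the two slanted sides, fold the top side at its midpoint, and double the resulting disc along its boundary. This gives a simple triangulation with $154$ faces. It has two vertices of degree $3$, at distance $14$ from each other, three of degree $4$, and all others of degree $6$. Its dual has $\tau_{\odd}=14>\sqrt{6\cdot154/5}$. The gap is in the proof of~\cite[Theorem~4.2]{NS}, where the odd vertices of a patch are assumed to carry all of its curvature. The bound $\sqrt{12n/5}$ of~\cite{NS} is correct, as Theorem~\ref{thm:small} confirms.

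Section~\ref{sec:prelim} translates the problem into one about flat spheres with cone points. In Section~\ref{sec:extremal} we use Thurston's coordinates~\cite{Thu} to show that, in non-negative curvature, it is enough to consider triangulated packings of hexagonal discs. These are analysed in Section~\ref{sec:discs}. Section~\ref{sec:moats} adapts the moats of~\cite{FKS,NS} to negative curvature, and Section~\ref{sec:proof} proves the two theorems. Sections~\ref{sec:cut} and~\ref{sec:end} contain consequences and remarks.

\section{Preliminaries}\label{sec:prelim}

Graphs may have loops and parallel edges unless they are called simple. A \emph{triangulation} is the dual of a connected cubic plane graph, viewed as a sphere glued from equilateral triangles, of side $1$ unless stated otherwise.

Let $\zeta=e^{i\pi/3}$. The \emph{hexagonal norm} on $\mathbb C$ is
\[
\|x+y\zeta\|=\max\{|x|,|y|,|x+y|\}\qquad(x,y\in\mathbb R).
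\]
It is invariant under multiplication by $\zeta$, and $|z|\le\|z\|\le\frac2{\sqrt3}|z|$.

A \emph{cone sphere} is a sphere obtained by gluing plane polygons along their sides by maps $z\mapsto\zeta^jz+c$. A point $v$ of total angle $d(v)\pi/3$ has \emph{degree} $d(v)$ and \emph{curvature} $\kappa(v)=6-d(v)$. It is a \emph{cone point} if $\kappa(v)\ne0$, and it is \emph{odd} if $\kappa(v)$ is odd. For a set $X$, let $\kappa^+(X)$ and $\kappa^-(X)$ be the sums of the positive and negative parts of the curvatures in $X$, and let $\kappa(X)=\kappa^+(X)-\kappa^-(X)$. By the Gauss--Bonnet theorem the total curvature is $12$, and a polygonal disc with interior $X$ and boundary angles $\alpha_i$ satisfies
\begin{equation}\label{eq:GB}
\textstyle\sum_i(\alpha_i-\pi)=(\kappa(X)-6)\pi/3.
\end{equation}
A cone sphere is a triangulation if it has charts in which the cone points lie in $\mathbb Z[\zeta]$ and the transition maps preserve $\mathbb Z[\zeta]$.

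Lengths are hexagonal unless stated otherwise, and a unit equilateral triangle has area $1$. The ball $D_r(d)$ of radius $r$ about the apex of a cone of degree $d$ consists of $d$ equilateral triangles and has area $dr^2$. For a cone sphere $M$, let $\tau(M)$ be the least total length of a system of paths joining the odd points in pairs, and put
\[
\rho(M)=\tau(M)^2/\area M.
\]
If $N$ is another $\zeta$-invariant norm, $\tau_N$ and $\rho_N$ are defined by measuring lengths with $N$. If the odd points are the centres of non-overlapping balls of radii $r_v$, then $\tau(M)\ge\sum r_v$.

In a triangulation $K$, the distance between two vertices equals their graph distance. Indeed, the graph distance from a vertex, extended linearly over each triangle, is $1$-Lipschitz. So $\tau(K)$ is the minimum size of a $T$-join, where $T$ is the set of odd vertices. By planar duality~\cite{Had}, if $K$ is dual to $G$ then
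\[
\tau(K)=\tau_{\odd}(G),\qquad\area K=n,\qquad q(K):=\kappa^-(K)=q(G).
\]
Subdividing every triangle into $m^2$ equal triangles does not change $\rho$. If all degrees are at least $3$, a fine enough subdivision is simple, and so its dual is simple and $3$-connected.

The next lemma is the dual form of~\cite[Lemma~3.3]{FKS}, which rests on a theorem of Seymour~\cite{Sey}.

\begin{lemma}\label{lem:seymour}
Let $\hat K$ be obtained from a simple triangulation by subdividing every triangle into four. Then the dual of $\hat K$ contains $\tau(\hat K)$ vertex-disjoint odd cycles.
\end{lemma}

We also need the reverse of Thurston's surgery for merging cone points~\cite{Thu}.

\begin{lemma}\label{lem:split}
In a triangulation, a vertex of curvature $\kappa_1+\kappa_2$, where $\kappa_1,\kappa_2>0$, can be replaced by two vertices of curvatures $\kappa_1$ and $\kappa_2$, keeping the other non-zero curvatures and changing $\rho$ arbitrarily little.
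\end{lemma}

\begin{proof}
The vertex $o$ has a small neighbourhood formed by two mirror copies of a triangle $oxx'$, with angles $\kappa_1\pi/6$ at $x$ and $\kappa_2\pi/6$ at $x'$. Remove it and glue the two sides $xx'$ together. The points $x$ and $x'$ acquire curvatures $\kappa_1$ and $\kappa_2$. If $x\in\mathbb Q(\zeta)$ then $x'\in\mathbb Q(\zeta)$, so after scaling we have a triangulation. As $x$ tends to $o$, the area and $\tau$ tend to their original values.
\end{proof}

\section{Extremal cone spheres}\label{sec:extremal}

In this section and the next, all cone points have positive curvature. The list of their curvatures, a partition of $12$ into parts at most $5$, is the \emph{type} of the sphere. A \emph{merger} of a type $\mu$ is a type obtained by adding together groups of parts of $\mu$; this includes $\mu$ itself. Let $\mathcal M(\mu)$ be the set of cone spheres whose type is a merger of $\mu$.

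\begin{lemma}\label{lem:compact}
For every $\zeta$-invariant norm $N$, the function $\rho_N$ attains its supremum on $\mathcal M(\mu)$.
\end{lemma}

\begin{proof}
Let $\mu=(\kappa_1,\dots,\kappa_k)$, and assume the supremum is not zero. A member of $\mathcal M(\mu)$ is the Riemann sphere with charts $\int\phi^{1/6}$, where
\[
\phi=c\prod_i(z-z_i)^{-\kappa_i}\,dz^6
\]
and the $z_i$ need not be distinct; see~\cite{Tro}. Give $z_i$ the weight $\kappa_i$. No point carries half of the total weight, so a M\"obius map moves the centre of mass, on the unit sphere of $\mathbb R^3$, to the origin~\cite{Spr}.

Take a maximising sequence normalised in this way and with $|c|=1$. After passing to a subsequence and rotating, we may assume that $c$ and the $z_i$ converge to finite limits. The limit is still balanced. So either every point has weight at most $5$, or there are two points of weight $6$.

In the first case, the length element near a limit point is $O(\sum_i|z-z_i|^{-5/6})\,|dz|$. A disc of radius $\eta$ about that point thus has diameter $O(\eta^{1/6})$ and area $O(\eta^{1/3})$, uniformly along the sequence. Outside these discs the metrics converge uniformly. Hence the area and $\tau_N$ converge, and the limit attains the supremum.

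In the second case the area tends to infinity, by Fatou's lemma. Consider the $z_i$ tending to one of the two points, and let $\eta>0$ be the diameter of this cluster. Every $z$ is at distance at least $\eta/2$ from some point of the cluster, so the length element nearby is $O(\eta^{-1/6}\sum_i|z-z_i|^{-5/6})\,|dz|$. Distances within the cluster are therefore bounded. Each cluster has an even number of odd points, so $\tau_N$ is bounded and $\rho_N\to0$, a contradiction.
\end{proof}

A \emph{segment} is a straight path that joins two cone points and meets no cone point in between. An \emph{$N$-packing} of a cone sphere whose cone points are all odd consists of
\begin{itemize}
\item a loopless decomposition into plane triangles by segments, whose vertices are the cone points, and
\item radii $r_v>0$ such that each edge $uv$ has $N$-length $r_u+r_v$.
\end{itemize}
In each triangle, the three $N$-balls centred at the corners do not overlap and they cover the sides. So the sector of each ball lies inside the triangle, and the sectors at $v$ form an embedded ball.

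The proof of the next lemma compares constraints with dimensions, much as in Voronoi's proof that extreme quadratic forms are perfect.

\begin{lemma}\label{lem:extremal}
Let $N$ be strictly convex and $\zeta$-invariant. Suppose that $M$ maximises $\rho_N$ on $\mathcal M(\mu)$, that $\rho_N(M)>0$, and that $M$ has $k\ge4$ cone points. Then all cone points are odd, and $M$ has an $N$-packing with $\sum r_v=\tau_N(M)$.
\end{lemma}

\begin{proof}
Let $T$ be the set of odd points and $m=|T|$. A path through a cone point makes an angle less than $\pi$ on one side. So, by strict convexity, shortest paths between cone points are segments. Let $\mathcal P$ be the finite set of systems of segments that pair up $T$ with total length $\tau_N(M)$, and let $H$ be the graph on $T$ formed by all their segments. It has no loops or isolated vertices.

\emph{The graph $H$ is plane.} By Edmonds' description of the perfect matching polytope~\cite{Edm,Sch}, there are numbers $y_U$, indexed by a laminar family of odd subsets of $T$ and non-negative unless $|U|=1$, with the following property. The sum $y(u,v)$ of the $y_U$ over the sets separating $u$ from $v$ is at most the distance from $u$ to $v$, with equality when $uv$ is an edge of $H$. For four distinct points, laminarity gives
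\[
y(u,v)+y(u',v')\le\max\{y(u,u')+y(v,v'),\ y(u,v')+y(v,u')\}.
\]
If edges $uv$ and $u'v'$ crossed, then switching at the crossing and rounding the corners would make both other pairings strictly shorter. This contradicts the inequality. The same switch shows that shortest paths with a common end do not cross.

\emph{Many systems are optimal.} Let $D$ be the dimension of the affine hull of the incidence vectors of $\mathcal P$ in $\mathbb R^{E(H)}$. We claim that
\begin{equation}\label{eq:D}
D\ge2k-6.
\end{equation}
By~\cite[Section~3]{Thu}, the edge vectors of a geodesic triangulation of $M$ form a point $z_0$ of a complex vector space $Z$ of dimension $k-2$, such that
\begin{itemize}
\item each $z\in Z$ near $z_0$ determines a cone sphere $M_z$ of the same type;
\item the area of $M_z$ is a Hermitian form $Q(z)$ of signature $(1,k-3)$.
\end{itemize}
Each edge $\gamma$ of $H$ persists in $M_z$, and its vector $z(\gamma)$ is linear in $z$. Choose a real linear form $\lambda_\gamma\le N$ that agrees with $N$ at $z_0(\gamma)$. For $P\in\mathcal P$ put $\Lambda_P(z)=\sum_{\gamma\in P}\lambda_\gamma(z(\gamma))$.

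The forms $\Lambda_P$ all coincide, with some form $\Lambda$, on a real subspace $Z_0\ni z_0$ of dimension at least $2k-4-D$. Optimal systems in $M_z$ accumulate, as $z\to z_0$, only at members of $\mathcal P$. So for $z$ near $z_0$ each of them is the continuation of a member of $\mathcal P$, and $\tau_N(M_z)\ge\Lambda(z)$ if $z\in Z_0$.

By maximality, the quadratic form $\rho_N(M)Q-\Lambda^2$ has a local minimum on $Z_0$ at $z_0$. It is therefore positive semidefinite, and $Q\ge0$ on $Z_0$. But $Q$ is negative definite on a subspace of real codimension $2$. Hence $\dim Z_0\le2$, which proves~\eqref{eq:D}.

\emph{Counting edges.} Let $H$ have $e$ edges and $c$ components, of which $c_0$ are bipartite. The equations saying that each vertex is covered once have rank $m-c_0$, so $D\le e-m+c_0$. In particular $e\ge2$. Let $b$ be the number of faces of length $2$. By~\eqref{eq:GB} each of them contains a cone point, so $b\le k-m$. Euler's formula gives $e\le3m-3-3c+b$.

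If $c\ge2$, then $D\le2m-7+b<2k-6$. If $H$ is connected and bipartite, then $e\le2m-4+b$ and $D\le k-3<2k-6$. So $H$ is connected and not bipartite, and
\[
2k-6\le D\le e-m\le2m-6+b\le k+m-6.
\]
Thus $m=k$ and equality holds throughout. All faces of $H$ are triangles, and the affine hull of $\mathcal P$ is cut out by the vertex equations alone. Length is constant on this hull, so there are reals $r_v$ such that each edge $uv$ has length $r_u+r_v$. Then $\tau_N(M)=\sum r_v$, and the strict triangle inequality in a face at $v$ gives $r_v>0$.
\end{proof}

A \emph{packing} is an $N$-packing for the hexagonal norm. Its \emph{value} is $(\sum r_v)^2/\area M$.

\begin{lemma}\label{lem:reduce}
Let $M$ have type $\mu$ and $\rho(M)>0$. Then some merger $\nu$ of $\mu$ satisfies one of the following.
\begin{enumerate}
\item[(i)] It has three parts, and $\rho(M)$ is at most the supremum of $\rho$ on spheres of type $\nu$.
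\item[(ii)] Its parts are odd, and $\rho(M)\le\sum_{\kappa\in\nu}1/(6-\kappa)-1/5$.
\item[(iii)] Its parts are odd, and $\rho(M)$ is at most the value of a packing of type $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The norm $N_j=\|\cdot\|+|\cdot|/j$ is strictly convex, and lies between $\|\cdot\|$ and $(1+1/j)\|\cdot\|$. Let $M_j$ maximise $\rho_{N_j}$ on $\mathcal M(\mu)$, so that $\rho_{N_j}(M_j)\ge\rho(M)$. We may assume that all $M_j$ have the same type $\nu$. If $\nu$ has three parts, (i) follows.

Otherwise apply Lemma~\ref{lem:extremal}, and scale so that $\sum r_v=1$. Along a subsequence the triangles are glued in the same pattern, and the radii and edge vectors converge. The limit $S$ of the areas satisfies $\sum d(v)r_v^2\le S\le1/\rho(M)$. If some limit radius is zero, the Cauchy--Schwarz inequality gives (ii). If not, the limit triangles satisfy strict triangle inequalities, so they form a packing and (iii) holds.
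\end{proof}

\section{Packings of hexagonal discs}\label{sec:discs}

Consider a packing. To distinguish it from the degree $d(v)$, we call the number of edges at $v$ its \emph{valency}; it is at least $2$, as there are no loops. The \emph{label} of an angle of a triangle is the number of directions $\zeta^j$ it contains, where an angle includes its second side in anticlockwise order but not its first. The labels at $v$ sum to $d(v)$, and the labels in a triangle sum to $3$. Related combinatorial descriptions are used for contact representations of planar graphs; see for example~\cite{FSS}.

\begin{lemma}\label{lem:labels}
Every triangle has labels $\{1,1,1\}$ or $\{0,1,2\}$. If $e(v)$ is the number of labels $2$ at $v$, then
\begin{equation}\label{eq:area}
\area M\ge\sum_v(d(v)+e(v))r_v^2.
\end{equation}
In particular, the value of the packing is at most $\sum_v1/(d(v)+e(v))$.
\end{lemma}

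\begin{proof}
Draw a triangle $uvw$ with label $0$ at $w$ in the plane, together with its three hexagons. The hexagons at $u$ and $v$ touch the same side of the hexagon at $w$, which we take to be its top side. So they stand on a common horizontal line and touch each other. Let $r_u\le r_v$, with $u$ on the left if the radii are equal.

A corner of the hexagon at $u$, level with $u$, lies on a lower slanted side of the hexagon at $v$. Hence the labels at $u$ and $v$ are $2$ and $1$, and the three hexagons enclose an equilateral triangle of side $r_u$. Its base lies between the two points of contact with the hexagon at $w$, and its apex is in the sector at $u$, so it is contained in $uvw$. Adding these triangles to the balls proves~\eqref{eq:area}. The last assertion follows by Cauchy--Schwarz.
\end{proof}

Thus the valency of $v$ is at least $d(v)-e(v)$. At a vertex of degree $1$, all labels but one are $0$. Three types need a closer look.

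\begin{lemma}\label{lem:167}
A packing of type $(5,5,1,1)$ or $(5,1^7)$ has value at most $16/7$.
\end{lemma}

\begin{proof}
The vertices have degree $1$ or $5$, and $\sum1/d(v)=12/5$. Let $z=\sum e(v)$ be the number of triangles with a label $0$. At a vertex of degree $5$ we have $e\le2$, and so $1/(5+e)\le1/5-e/35$. If $z\ge4$, the value is therefore at most $12/5-4/35=16/7$. Assume $z\le3$.

Suppose first that a vertex $A$ of degree $1$ has valency $2$, with neighbours $u$ and $v$. These have degree $5$; for in type $(5,5,1,1)$ the fourth vertex also has valency $2$, and hence degree $1$. Unfold the two triangles with $A$ at the origin. The neighbours appear, in anticlockwise order, at
\[
\xi+\eta\zeta,\qquad\xi'+\eta'\zeta,\qquad\zeta(\xi+\eta\zeta)=-\eta+(\xi+\eta)\zeta,
\]
where $\xi,\eta,\xi',\eta'\ge0$. Both edges $uv$ have length $r_u+r_v$, so this number bounds each of $\xi-\xi'$, $\eta'-\eta$ and $\xi'+\eta$. Hence $\xi+\eta$ and $\xi'+\eta'$, which are $r_A+r_u$ and $r_A+r_v$, are at most $2(r_u+r_v)$.

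One of the neighbours, say $u$, has a label $2$. Since $r_A\le2r_u+r_v$,
\[
(r_A+r_u+r_v)^2\le\left(\tfrac34r_A+\tfrac32r_u+\tfrac54r_v\right)^2\le\tfrac54\left(r_A^2+6r_u^2+5r_v^2\right).
\]
The other vertices have $\sum1/d=1$. By~\eqref{eq:area} and Cauchy--Schwarz, the value is at most $9/4<16/7$.

Now suppose that every vertex of degree $1$ has valency at least $3$; we derive a contradiction. As $z\le3$, there is only one such vertex $A$. So the type is $(5,1^7)$, there are $18$ edges, and $A$ has valency $3$ or $4$. By planarity and the absence of loops, $A$ has at least three distinct neighbours. So the set $W$ of vertices other than $A$ and its neighbours has size $3$ or $4$.

At least two labels $2$ lie in triangles at $A$, and all three do if $A$ has valency $4$. Hence any $j$ vertices of $W$ have total valency at least $5j-1$, and at least $5j$ if $A$ has valency $4$.

No two vertices of $W$ are joined by parallel edges. Otherwise one side of the resulting $2$-cycle contains only vertices of $W$, say $j\le2$ of them. This side consists of $2j$ triangles, and each end of the $2$-cycle has at least two angles in it. So the $j$ vertices have total valency at most $6j-4<5j-1$, which is impossible.

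If $|W|=4$, then at least $19-6=13$ edges meet $W$, while the triangles at $A$ contain at least $6$ other edges. If $|W|=3$, then $A$ has four distinct neighbours, and the corresponding numbers are $15-3=12$ and $8$. Either way there are more than $18$ edges.
\end{proof}

\begin{lemma}\label{lem:95}
A packing of type $(5,3,3,1)$ has value at most $9/5$.
\end{lemma}

\begin{proof}
Let $A,u,v,w$ have degrees $1,3,3,5$. If $u$ or $v$ has a label $2$, the value is at most $1+\frac13+\frac14+\frac15<\frac95$. Otherwise $u,v,w$ have valency at least $3$. A vertex of valency $2$ would force a second one, so the graph is $K_4$, and $e(w)=2$.

Cut the edges at $A$ and unfold onto the plane of $uvw$. Let $A_1,A_2,A_3$ be the images of $A$ across $uw$, $vw$, $uv$. Then $u$ and $v$ are the midpoints of $A_1A_3$ and $A_2A_3$, and the triangle $wA_1A_2$ is equilateral. Hence $L:=r_A+r_w=2(r_u+r_v)$. The radii sum to $3L/2$, and by~\eqref{eq:area} the area is at least
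\[
r_A^2+7r_w^2+3r_u^2+3r_v^2\ge\tfrac78L^2+\tfrac38L^2=\tfrac54L^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:cone}
Let $M$ be a cone sphere of type $\mu$ with $\rho(M)>0$. Then $\rho(M)$ is at most the bound listed below for some merger of $\mu$.
\[
\begin{array}{c|c||c|c}
(1^{12})&12/5&(5,3,3,1)&9/5\\
(5,5,1,1),\ (5,1^7)&16/7&(3^3,1^3)&8/5\\
(3,1^9),\ (5,3,1^4)&32/15&(3^4)&4/3\\
(5,5,2)&2&(5,4,3)&1\\
(3,3,1^6)&28/15&&
\end{array}
\]
In particular, $\rho(M)\le16/7$ unless $\mu=(1^{12})$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:reduce}. The table contains the nine types with odd parts, and the two types with three parts that have an odd part.

A sphere with three cone points is a doubled triangle. If its two odd points are at Euclidean distance $x$, then $\tau^2\le\frac43x^2$. The area is $\frac23x^2$ for type $(5,5,2)$, and $\frac43x^2$ for type $(5,4,3)$. This deals with case (i).

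For the types in Lemmas~\ref{lem:167} and~\ref{lem:95}, case (iii) has been treated, and case (ii) gives the smaller bounds $11/5$ and $5/3$. For the other six types the entry is $\sum1/d(v)$, which covers both (ii) and (iii).
\end{proof}

\section{Patches and moats}\label{sec:moats}

We now allow negative curvature. Let $K$ be a simple triangulation with vertex set $V$. A \emph{patch} is a set $X\subset V$ such that $X$ and $V\setminus X$ are non-empty and induce connected subgraphs. The triangles meeting both sets form a cycle of the dual graph, whose \emph{sides} are $X$ and $V\setminus X$. Every cycle of the dual arises in this way.

Let $a(X)$ and $b(X)$ be the numbers of these triangles with two vertices and with one vertex in $X$, respectively. Let $\partial X$ be the set of vertices of $X$ with a neighbour outside $X$, and put $X^\circ=X\setminus\partial X$. The boundary walk of $K[X]$ has length $a(X)$ and visits all of $\partial X$.

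Parts (a) and (b) of the next lemma are a discrete form of the classical estimate for the lengths of inner parallel curves. Part (c) is an isoperimetric inequality of Alexandrov type. In non-negative curvature it corresponds to~\cite[Lemma~3.2]{NS}, which is derived there from work of Justus.

\begin{lemma}\label{lem:peel}
Let $X$ be a patch.
\begin{enumerate}
\item[(a)] $b(X)-a(X)=6-\kappa(X)$.
\item[(b)] Each component $Y$ of $X^\circ$ is a patch, and its neighbours lie on a cycle of length $b(Y)\le a(X)$.
\item[(c)] If $\theta=6-\kappa^+(X)\ge1$, then $K[X]$ contains at most $a(X)^2/\theta$ triangles of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K[X]$ contain $E$ edges and $F$ triangles. Then $|X|-E+F=1$ and $3F+a=2E$, and the degrees in $X$ sum to $2E+a+b$. This gives (a).

Suppose that a disc is bounded by a cycle of $K$ of length $b$, has no chord, and is not a single triangle. Then its interior vertices form a patch $Y$ with $b(Y)=b$. Now $K[\partial X]$ is connected and outerplane, so each component of $X^\circ$ is the interior of such a disc, bounded by a cycle of length at most $|\partial X|\le a(X)$. This gives (b).

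For (c), the non-trivial blocks of $K[X]$ are discs bounded by cycles of total length at most $a(X)$. So it suffices to show that a disc bounded by a cycle of length $b$, with $\kappa^+\le6-\theta$ in its interior, has at most $b^2/\theta$ triangles. We use induction on the number of triangles; the case of one triangle is clear.

A chord splits the disc into two discs with boundary lengths $b_1+b_2=b+2$. We have $b_1^2+b_2^2\le b^2$ unless $b_1=b_2=3$. In that case one of the two discs has $\kappa^+\le2$, so it is a single triangle by (a), and $1+9/\theta\le16/\theta$. If there is no chord, let $Y$ be the interior and $a=a(Y)$. By induction $K[Y]$ has at most $a^2/\theta$ triangles. The remaining $a+b$ number at most $(b^2-a^2)/\theta$, since $b-a\ge\theta$.
\end{proof}

Fix a family of vertex-disjoint odd cycles in the dual of $K$. By Lemma~\ref{lem:peel}(a), the sides of each cycle have odd curvature. We call the side with $\kappa\le5$ the \emph{inner} side. A \emph{moat} consists of all cycles of the family that separate the cone points in a given way. Its \emph{width} $y$ is the number of its cycles, and its \emph{area} is their total length. Its \emph{slope} is $\sigma=6-\kappa$, where $\kappa$ is the curvature of the inner sides.

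The inner sides $Z_0\supset\dots\supset Z_{y-1}$ of a moat satisfy $Z_{i+1}\subseteq Z_i^\circ$. Replacing each $Z_{i+1}$ in turn by the component of $Z_i^\circ$ containing it keeps all cycles of the family disjoint. We always assume that this has been done. The \emph{girth} of the moat is $\ell=a(Z_{y-1})$. Lemma~\ref{lem:peel} gives $a(Z_i)\ge a(Z_{i+1})+\sigma$, and the $i$th cycle has length $2a(Z_i)+\sigma$. Hence the moat has area at least
\begin{equation}\label{eq:moat}
\sigma y^2+2\ell y.
\end{equation}

A moat is \emph{small} if its inner sides have $\kappa^+\le5$, and \emph{large} otherwise. Both sides of a large moat have $\kappa^+\ge6$. Put $\beta(R)=\kappa^+(R)/5+\kappa^-(R)/7$.

\begin{lemma}\label{lem:smallmoats}
Suppose that some small moats have total width $w$ and total area $S$, and that all cone points on their inner sides belong to $R$. Then $w^2\le\beta(R)S$.
\end{lemma}

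\begin{proof}
Since $\kappa^+(V)\ge12$, the inner sides of two small moats are nested or disjoint. By induction and Cauchy--Schwarz, we may assume that one moat surrounds all the others, and that $R$ is its smallest inner side. Let it have width $y$, slope $\sigma$ and girth $\ell$. Let the others have total width $w_0$ and area $S_0$, so that $w_0^2\le\beta(R)S_0$.

With $\theta=6-\kappa^+(R)$ we have $\sigma\ge\theta$, and $\ell^2\ge\theta S_0$ by Lemma~\ref{lem:peel}(c). So~\eqref{eq:moat} gives $\sqrt S\ge\sqrt{S_0}+y\sqrt\theta$, which suffices if $\theta\beta(R)\ge1$. That inequality holds unless the only cone point of $R$ is a vertex of degree $7$. In this case there is just one moat, and $S\ge7y^2$.
\end{proof}

Let $X$ be a patch and $Z\subseteq X$ a connected set. To \emph{peel} $X$ towards $Z$, put $X_0=X$, and as long as $Z\subseteq X_i^\circ$ let $X_{i+1}$ be the component of $X_i^\circ$ containing $Z$. By Lemma~\ref{lem:peel},
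\begin{equation}\label{eq:peel}
a(X_{i+1})\le a(X_i)-6+\kappa(X_{i+1}).
\end{equation}

\begin{lemma}\label{lem:width}
Consider a moat of slope $\sigma$ with inner sides $Z_0\supset\dots\supset Z_{y-1}=Z$, and a patch $X$ with $Z_0\subseteq X^\circ$. If $\kappa(X_i)\le6$ throughout the peeling of $X$ towards $Z$, then $y\le(\frac12+\frac1\sigma)a(X)$.
\end{lemma}

\begin{proof}
Put $a=a(X)$. By~\eqref{eq:peel}, every $\partial X_i$ has diameter at most $a/2$. Its distance from $Z$ starts at $y$ or more, drops by at most $1$ at each step, and ends at $0$. We may assume that $j=y-1-\lfloor a/2\rfloor\ge0$, and choose $i\ge1$ for which this distance is $j$.

Then $\partial X_i\subseteq Z_0$. As $V\setminus Z_0$ is connected, $X_i\subseteq Z_0$. So $X_i,\dots,X_{i+j}$ all have curvature $6-\sigma$, and~\eqref{eq:peel} gives $(j+1)\sigma\le a$.
\end{proof}

From now on we give the edges of $K$ a length $\varepsilon\le1/100$. Widths and girths are multiplied by $\varepsilon$, and areas by $\varepsilon^2$. This does not affect~\eqref{eq:moat} or Lemmas~\ref{lem:smallmoats} and~\ref{lem:width}. Define
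\[
\Phi(K)=2\tau(K)-\area K.
\]
Then $\Phi(K)\le\rho(K)$, with equality for a suitable scale. The last lemma of this section cuts $K$ at a thin neck.

\begin{lemma}\label{lem:neck}
Suppose that two moats of slope $1$ have disjoint outer sides, and that the set $O$ of cone points between them consists of one vertex of degree $8$ or two of degree $7$. Suppose that both have width at least $0.28$, and that one has girth at most $0.31$. Then there are triangulations $K_1,K_2$, each with a vertex of degree $1$, such that
\[
q(K_1)+q(K_2)=q(K)-2\quad\text{and}\quad\Phi(K)\le\Phi(K_1)+\Phi(K_2).
\]
\end{lemma}

\begin{proof}
Draw the cycles through the midpoints of the edges of $K$. Let $\Omega$ be the annulus between the outermost cycles of the two moats, and $\Omega_0\supset O$ the closed annulus between their innermost cycles. Call a closed curve \emph{short} if its Euclidean length is at most $0.32$. The Euclidean distance from $\Omega_0$ to $\partial\Omega$ is at least $\frac{\sqrt3}2\cdot0.27$, so a short curve meeting $\Omega_0$ stays well inside $\Omega$. Each of the two outer sides has curvature $7$.

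\emph{Finding the cut.} One boundary curve of $\Omega_0$ is short. Take a Euclidean shortest non-contractible loop in $\Omega$ based at a point $x$ of that curve. If it avoids $O$, it is simple, and straight except at $x$. On a side containing a point of $O$, its angle is at most $\pi$ by~\eqref{eq:GB}. Push it into that side through parallel loops, which are no longer, until it meets a cone point. These loops separate $x$ from a point of $O$, so they meet $\Omega_0$ and stay in $\Omega$. Hence some short non-contractible curve meets $O$.

Let $\gamma$ be a Euclidean shortest such curve. It is straight away from $O$, and it is simple, since it could be shortened by switching at a repeated point. There are two cases.
\begin{itemize}
\item If $O\subset\gamma$, then by~\eqref{eq:GB} the angles on each side exceed $\pi$ by $\pi/3$ in total. None is less than $\pi$: this is clear if $|O|=1$, and follows from minimality if $|O|=2$. Put $\gamma_1=\gamma_2=\gamma$.
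\item If $\gamma$ misses a point of $O$, it has angle $\pi$ on the side of that point and $4\pi/3$ on the other. Put $\gamma_1=\gamma$, and slide $\gamma$ through parallel closed geodesics to a curve $\gamma_2$ through the missed point. This curve is also shortest, hence simple.
\end{itemize}
In both cases $\gamma_1,\gamma_2$ have the same hexagonal length $g\le\frac2{\sqrt3}\cdot0.32<\frac12$. They bound discs $B_1,B_2$ with disjoint interiors, which contain all cone points not in $O$. The angles of $B_i$ are at least $\pi$, with total excess $\pi/3$. We can write $O=\{v_1,v_2\}$ with $v_i\in\gamma_i$.

\emph{Closing the discs.} The boundary of $B_i$ develops to a convex polygon invariant under a rotation of order $6$. The centre of this rotation is a lattice point, because $1-\zeta$ is a unit of $\mathbb Z[\zeta]$; take it as the origin. The quotient of the polygon is a cap with one cone point, of degree $1$. Gluing it to $B_i$ gives a triangulation $K_i$ with no cone point on $\gamma_i$. Thus $q(K_1)+q(K_2)=q(K)-2$.

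Let $x$ be a boundary point of the polygon. The arc from $x$ to $\zeta x$ has length $g$, and its chord has length $\|x\|$. The arc turns through at most $\pi/3$, so its Euclidean length is at most $\frac2{\sqrt3}|x|$. Therefore $\frac34g\le\|x\|\le g$, and the cap has area at most $g^2$.

Take an optimal system of paths in $K_i$ and delete its part inside the cap, which has length at least $\frac34g$. The loose ends and $v_i$ are an even number of points on $\gamma_i$, so they can be paired along $\gamma_i$ with total length at most $\frac12g$. The two resulting systems together contain paths pairing the odd vertices of $K$. Hence $\tau(K)\le\tau(K_1)+\tau(K_2)-\frac12g$, and
\[
\Phi(K)\le\Phi(K_1)+\Phi(K_2)-g+2g^2\le\Phi(K_1)+\Phi(K_2).\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:small}}\label{sec:proof}

We first prove the bound of Theorem~\ref{thm:main} in its dual form.

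\begin{theorem}\label{thm:dual}
If a triangulation $K$ has a vertex of degree other than $5$ and $6$, then $\rho(K)\le\frac87(q(K)+2)$.
\end{theorem}

\begin{proof}
Take a counterexample with $q=q(K)$ minimal. By Theorem~\ref{thm:cone}, $q\ge1$. By Lemma~\ref{lem:split} we may assume that all degrees are at least $3$. Scale $K$ so that $\Phi(K)=\rho(K)$. Then subdivide it so that it is simple, $\varepsilon\le1/100$, and Lemma~\ref{lem:seymour} applies. This gives moats of total width $\tau(K)$ and total area at most $\area K$.

For a moat $f$ put $\varphi(f)=2y-\area f$, so that $\Phi(K)\le\sum_f\varphi(f)$. By~\eqref{eq:moat}, the \emph{deficit} $\delta(f)=1-\varphi(f)$ satisfies
\begin{equation}\label{eq:deficit}
\delta(f)\ge\max\left\{1-1/\sigma,\ (1-y)^2,\ 1-(1-\ell)_+^2\right\},
\end{equation}
where $x_+=\max\{x,0\}$.

The large moats divide the sphere into regions. These are the \emph{nodes} of a tree whose edges are the large moats. Direct each edge from its inner side to its outer side. For a node $v$, let $k_v$ be its degree in the tree, and let $\kappa_v^\pm$ and $\beta_v$ refer to the cone points in $v$. The sum $\kappa^+_v+\kappa^-_v$ has the parity of $k_v$. It is positive if $k_v=2$, and $\kappa_v^+\ge6$ if $k_v=1$.

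Each small moat lies, together with its inner sides, in one node. Let those in $v$ have total width $w_v$, and let $\varphi_v$ be the sum of their values $\varphi$. By Lemma~\ref{lem:smallmoats}, if $\beta_v>0$ then
\begin{equation}\label{eq:saving}
\beta_v-\varphi_v\ge(\beta_v-w_v)^2/\beta_v\ge0,
\end{equation}
and otherwise $\varphi_v=0$.

Give each edge $f$ the charge $70\delta(f)$, and each node $v$ the charge
\begin{multline*}
45\kappa_v^++35\kappa_v^-+155k_v-380-70\varphi_v\\
=\left(31\kappa_v^++25\kappa_v^-+155k_v-380\right)+70(\beta_v-\varphi_v).
\end{multline*}
Since $\sum\kappa_v^-=q$ and $\sum\kappa_v^+=q+12$, the total charge is $80(q+2)-70\sum_f\varphi(f)$, which is negative. Call an edge of slope $1$ \emph{narrow} if its width is at most $1/10$. We move charge by the following rules.
\begin{enumerate}
\item[(R1)] An edge of slope at least $3$ gives $23$ to each of its ends.
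\item[(R2)] Along each edge of slope $1$, the tail gives $8$ to the head.
\item[(R3)] A narrow edge gives $36$ to its tail and $14$ to its head. Any other edge of slope $1$ gives all of its charge to its tail.
\end{enumerate}
By~\eqref{eq:deficit}, no edge is left with negative charge. We obtain a contradiction by showing the same for the nodes.

A node gives away at most $8k_v$. This is covered by the bracketed term in each of the following cases:
\begin{itemize}
\item $k_v=0$, where the term is $56q-8$;
\item $k_v=1$ and $\kappa_v^++\kappa_v^-\ge9$;
\item $k_v=2$ and $\kappa_v^++\kappa_v^-\ge4$;
\item $k_v\ge3$.
\end{itemize}
Five possibilities for $(k_v,\kappa_v^+,\kappa_v^-)$ remain. In each of them, the directions and slopes at $v$ are constrained by the fact that the total curvature is $12$.

\emph{Cases $(1,7,0)$ and $(2,2,0)$.} The bracketed term is $-8$. Either all edges at $v$ are incoming and of slope $1$, and (R2) suffices; or $v$ has an incoming edge of slope at least $3$, and keeps at least $-8+23-8$.

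\emph{Case $(2,0,2)$.} The bracketed term is $-20$. If $v$ has an incoming edge, then its other edge is outgoing and of slope at least $3$, and (R1) suffices. Otherwise both edges are outgoing and of slope $1$, and $v$ needs $36$. It receives this unless both deficits are less than $18/35$. In that case, by~\eqref{eq:deficit}, both widths exceed $0.28$ and both girths are less than $0.31$. Lemma~\ref{lem:neck} and the minimality of $q$ then give
\[
\Phi(K)\le\tfrac87(q(K_1)+2)+\tfrac87(q(K_2)+2)=\tfrac87(q+2),
\]
contrary to the choice of $K$.

\emph{Case $(2,1,1)$.} The bracketed term is $-14$. There is an outgoing edge $f$ and an incoming edge $f'$ of the same slope. By (R1) we may assume that this slope is $1$. The two transfers under (R2) cancel, so by (R3) we may assume that $f'$ is not narrow and that $\delta(f)<1/5$. Then $f$ has girth $\ell<0.11$, and the width of $f'$ exceeds $\ell/2$.

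The cone points in $v$ have degrees $5$ and $7$, and each is surrounded by at most one small moat. Let $y$ be the width of the small moat around the vertex of degree $5$, or $0$ if there is none. We claim that $y\le\frac7{10}\ell$.

Peel the smallest inner side $X$ of $f$ towards the smallest inner side $Z$ of this moat. Let $Z'$ and $Z_0'$ be the smallest and largest inner sides of $f'$. Suppose that $\kappa(X_h)\le6$ for all $h<i$, where $i\ge1$. Then the neighbours of $X_i$ lie on a cycle of length at most $\ell$. This cycle meets $V\setminus Z_0'$, a connected set containing both $Z$ and $V\setminus X$. As $f'$ has width greater than $\ell/2$, the cycle misses $Z'$. So $X_i$ contains all of $Z'$ or none of it, and $\kappa(X_i)\le5+1$. The claim now follows from Lemma~\ref{lem:width}.

We have $\varphi_v\le2y+\frac17$, and so
\[
\beta_v-\varphi_v+\delta(f)\ge\tfrac15-\tfrac75\ell+2\ell-\ell^2\ge\tfrac15.
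\]
As $f$ is not narrow, this supplies the required $14$.

\emph{Case $(1,6,1)$.} The bracketed term is $-14$, and the edge $f$ at $v$ is outgoing and of slope $1$. So $v$ needs $22$. We may assume that $\delta(f)<11/35$. Then $f$ is not narrow, and its girth satisfies $\ell<0.172$. Since $\kappa_v^+=6$, Lemma~\ref{lem:width} applies to every small moat in $v$, with $X$ the smallest inner side of $f$.

The sets of cone points surrounded by these moats form a laminar family, and each has $\kappa^++\kappa^-\in\{1,3,5\}$. Those with sum $1$ give at most six moats of slope $5$ and one of slope $7$. There are at most two others: two disjoint sets with sum $3$, or one with sum $3$ inside one with sum $5$. A set with sum $3$ gives slope at least $3$. Hence
\[
w_v\le\left(6\cdot\tfrac7{10}+\tfrac9{14}+\tfrac56+\tfrac32\right)\ell\le7.2\,\ell<\beta_v=\tfrac{47}{35}.
\]
Using~\eqref{eq:deficit} and~\eqref{eq:saving}, and minimising over $\ell$, we get
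\[
\delta(f)+\beta_v-\varphi_v\ge2\ell-\ell^2+\frac{(\beta_v-7.2\,\ell)^2}{\beta_v}\ge\beta_v-\frac{6.2^2}{7.2^2/\beta_v-1}>0.32>\frac{11}{35}.
\]
This supplies the required $22$.
\end{proof}

The lower bounds come from five triangulations. In each, the odd vertices are the centres of non-overlapping balls.

\begin{enumerate}
\item[(E1)] Type $(1^{12})$. Glue twelve copies of $D_1(5)$ like the faces of a dodecahedron. Then $\rho\ge12^2/60=12/5$.
\item[(E2)] Type $(3^4)$. Glue four copies of $D_1(3)$ like the faces of a tetrahedron. Then $\rho\ge4^2/12=4/3$.
\item[(E3)] Type $(5,5,2)$. Double $D_1(1)$ along its boundary. Then $\rho\ge2^2/2=2$.
\item[(E4)] Type $(5,3,3,1)$. Take the quadrilateral with consecutive corners $0$, $4+4\zeta$, $-10\zeta$, $-4+8\zeta$, which has area $80$. Glue together the two sides at $0$, and fold the other two at their midpoints $2-3\zeta$ and $-2-\zeta$. The result has a packing with graph $K_4$. Its radii are $1$ at the origin, $2$ at the midpoints, and $7$ at the remaining cone point. So $\rho\ge12^2/80=9/5$.
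\item[(E5)] Type $(5,5,1,1)$. Place two copies of $D_1(5)$ corner to corner, and insert a unit triangle between them on each side of the common corner. Attach a unit triangle to the side of each copy opposite that corner. This gives a disc $B$ of area $14$, bounded by two straight sides of length $5$ that meet at angles of $\pi/3$. Now glue two copies of $D_7(1)$ along an arc of length $2$ running from the corner of one to the corner of the other, and fill the hole with $B$. The angle at each end of the arc is $\frac{2\pi}3+\pi+\frac\pi3=2\pi$. So $\rho\ge16^2/112=16/7$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality is Theorem~\ref{thm:dual}. For sharpness, let $q=2j-2$, and take $j$ copies of (E5), each subdivided $m$-fold. Join them in a chain: at each joint, delete the triangle around a vertex of degree $1$ from both copies, and glue the two boundary loops. Each joint creates one vertex of degree $8$ and no other cone point.

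What remains of the balls is filled by concentric curves, each with an odd number of odd vertices on either side. So $\tau\ge j(16m-2)$, while the area is at most $112jm^2$. As $m\to\infty$, the resulting lower bound on $\rho$ tends to $16j/7=8(q+2)/7$. Finally, split the two remaining vertices of curvature $5$ as $3+2$, using Lemma~\ref{lem:split}, and subdivide to obtain a simple triangulation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The dual of $G$ has type $\mu=(3^t,2^s,1^p)$, where $s$ is the number of faces of size $4$. We read the bounds off Theorem~\ref{thm:cone}.
\begin{itemize}
\item If $p+t=0$, there are no odd vertices.
\item If $t=4$, the only merger is $(3^4)$.
\item If $t=3$, every merger has at least three parts that are $3$ or more. The only such types in the table are $(5,3,3,1)$, $(3^3,1^3)$, $(3^4)$ and $(5,4,3)$.
\item If $p+t=2$, every merger has at most two odd parts, which leaves $(5,5,2)$ and $(5,4,3)$.
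\item In the remaining cases the bound is $16/7$, or $12/5$ if $p=12$.
\end{itemize}

For sharpness, the case $p+t=0$ is trivial, and (E1) and (E2) cover $p=12$ and $t=4$. A part $5$ can be split as $3+2$, as $3+1+1$, as $2+2+1$, as $2+1+1+1$, or into five parts $1$. In this way we obtain both types with $t=3$ from (E4), the three types with $p+t=2$ from (E3), and all types with $t\le2$ and $p+t\ge4$ from (E5). Apply Lemma~\ref{lem:split} and subdivide.
\end{proof}

\section{Consequences for max-cut and independence number}\label{sec:cut}

As in~\cite{FKS,NS}, bounds on $\tau_{\odd}$ give large cuts and large independent sets.

\begin{corollary}
Let $G$ be a simple connected cubic plane graph on $n$ vertices. If $q(G)=0$, let $c$ be the constant of Theorem~\ref{thm:small}, and otherwise let $c=8(q(G)+2)/7$. Then $G$ has a cut with at least $3n/2-\sqrt{cn}$ edges, and an independent set with at least $(n-\sqrt{cn})/2$ vertices. For cuts, the constant $c$ is best possible for every pair $(p,t)$ with $q=0$, and for every even $q>0$.
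\end{corollary}

\begin{proof}
A maximum cut has exactly $3n/2-\tau_{\odd}(G)$ edges. Deleting one end of each edge of a minimum odd cycle transversal leaves a bipartite graph on at least $n-\tau_{\odd}(G)$ vertices, and we take its larger colour class.
\end{proof}

In particular, if $G$ has no face larger than $6$ and is not a fullerene graph, then it has an independent set with at least $n/2-\sqrt{4n/7}$ vertices. The corresponding bound in~\cite{NS} is $n/2-\sqrt{3n/5}$.

\section{Concluding remarks}\label{sec:end}

Nicodemos and Stehl\'ik~\cite{NS} construct graphs with faces of size $5$ and $7$ for which $\tau_{\odd}$ is linear in $n$. In those graphs $q$ is linear in $n$ as well. By Theorem~\ref{thm:main} this is unavoidable: $\tau_{\odd}=o(n)$ whenever $q=o(n)$.

We have not determined the best constant when $q$ is odd. Among graphs with $q(G)\le q$, it lies between $8(q+1)/7$ and $8(q+2)/7$. The proof of Lemma~\ref{lem:extremal} does not extend directly to this problem, because the area form has more positive directions when there is negative curvature.

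\begin{thebibliography}{99}
\bibitem{CW} Q. Cui and J. Wang, Maximum bipartite subgraphs of cubic triangle-free planar graphs, \emph{Discrete Math.} 309 (2009), 1091--1111.
\bibitem{DV} T. Do\v sli\'c and D. Vuki\v cevi\'c, Computing the bipartite edge frustration of fullerene graphs, \emph{Discrete Appl. Math.} 155 (2007), 1294--1301.
\bibitem{DLS} Z. Dvo\v r\'ak, B. Lidick\'y and R. \v Skrekovski, Bipartizing fullerenes, \emph{European J. Combin.} 33 (2012), 1286--1293.
\bibitem{Edm} J. Edmonds, Maximum matching and a polyhedron with $0,1$-vertices, \emph{J. Res. Nat. Bur. Standards Sect. B} 69 (1965), 125--130.
\bibitem{FKS} L. Faria, S. Klein and M. Stehl\'ik, Odd cycle transversals and independent sets in fullerene graphs, \emph{SIAM J. Discrete Math.} 26 (2012), 1458--1469; arXiv:1203.3912.
\bibitem{FSS} S. Felsner, H. Schrezenmaier and R. Steiner, Pentagon contact representations, arXiv:2004.05942.
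\bibitem{Had} F. Hadlock, Finding a maximum cut of a planar graph in polynomial time, \emph{SIAM J. Comput.} 4 (1975), 221--225.
\bibitem{NS} D. Nicodemos and M. Stehl\'ik, Packing and covering odd cycles in cubic plane graphs with small faces, \emph{European J. Combin.} 67 (2018), 208--221; arXiv:1701.07748. Statement numbers refer to the arXiv version.
\bibitem{Sch} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.
\bibitem{Sey} P. D. Seymour, On odd cuts and plane multicommodity flows, \emph{Proc. London Math. Soc.} 42 (1981), 178--192.
\bibitem{Spr} B. Springborn, A unique representation of polyhedral types. Centering via M\"obius transformations, \emph{Math. Z.} 249 (2005), 513--517.
\bibitem{Thu} W. P. Thurston, Shapes of polyhedra and triangulations of the sphere, \emph{Geom. Topol. Monogr.} 1 (1998), 511--549.
\bibitem{Tro} M. Troyanov, Les surfaces euclidiennes \`a singularit\'es coniques, \emph{Enseign. Math.} 32 (1986), 79--94.
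\end{thebibliography}

\end{document}
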